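\documentclass[11pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[english]{babel}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sx}{S_{X^{*}}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a characterization of the RNP]{A short proof of a characterization of the Radon-Nikodym property}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Deville and Madiedo extended the convergence of bounded monotone real sequences to Banach spaces with the Radon-Nikodym property. We give a short proof of their theorem. Slicing with unions of half spaces, indexed by balls of the dual, removes the need for a stability estimate and for the study of slices of cones.
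\end{abstract}

\maketitle

\section{Introduction.}

The aim of this note is to give a short proof of a theorem of R.~Deville and \'O.~Madiedo \cite{DM}. It says that, in a suitable Banach space, one can prescribe at each point a half space of ``downward'' directions, in such a way that a sequence which always moves downward and stays above a cone must converge. The suitable spaces are the following ones.

\begin{defn}
A real Banach space $X$ has the Radon-Nikodym property if each non empty bounded closed convex set $C\subset X$ has non empty slices $\{x\in C;\,g(x)<c\}$, with $g\in X^*$ and $c\in\R$, of arbitrarily small diameter.
\end{defn}

We refer to \cite{RB} for equivalent definitions and examples. We write $B_X$ for the closed unit ball of $X$ and $\Sx$ for the unit sphere of $X^*$. The open and closed balls of $X^*$ with center $g$ and radius $r$ are $B(g,r)$ and $\overline B(g,r)$. The value of $g$ at $x$ is written $g(x)$ or $\langle g,x\rangle$, and $\{g<c\}$ is short for $\{x\in X;\,g(x)<c\}$. The empty set has diameter $0$.

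\begin{thm}[{\cite[Theorem 1.2]{DM}}]\label{main}
Suppose that $X$ has the Radon-Nikodym property, and let $f\in\Sx$ and $0<\varepsilon<1$. Then there is a map $t:X\to\Sx\cap B(f,\varepsilon)$ with the following property. A sequence $(x_n)$ in $X$ converges as soon as
$$
\inf_n\bigl(f(x_n)-\varepsilon\|x_n\|\bigr)>-\infty
\quad\text{and}\quad
\langle t(x_n),x_{n+1}-x_n\rangle\leqslant0\ \text{ for all }n\in\N.
$$
\end{thm}

\begin{rem}
The theorem originates in a game of J.~Mal\'y and M.~Zelen\'y \cite{MZ}. One player chooses points $x_n$. The other answers each $x_n$ with a closed half space having $x_n$ on its boundary, in which $x_{n+1}$ must lie, and wins if $(x_n)$ converges. For games played in bounded sets, R.~Deville and \'E.~Matheron \cite{DeMa} obtained a winning strategy from the Radon-Nikodym property. A.~Proch\'azka \cite{AP} then obtained a winning \emph{tactic}, that is, a strategy which depends only on the last point played. Theorem \ref{main} gives one tactic on the whole space, with values close to $f$. Its conclusion fails in every space without the Radon-Nikodym property, see \cite[Section 1]{DM}.
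\end{rem}

\begin{rem}
We keep the outline of the earlier proofs. The use of a transfinite slicing, whose index cannot increase during a play, comes from \cite{DeMa}. The construction of a tactic through successive refinements and nested sets of functionals comes from \cite{AP} and \cite{DM}. The integer levels of a function $f-\delta\|\cdot\|$ are used as in \cite{DM}. The Radon-Nikodym property enters through the same classical density theorem as in \cite{DM}, recalled below as Theorem \ref{dense}.

What changes is the shape of the slices. In \cite{DM}, a slice is cut by one functional, and one has to estimate how far this functional may be perturbed at each point of the slice. The admissible radius tends to $0$ near the cutting hyperplane, and it must be controlled through all later refinements. Here we remove at once the union of the half spaces $\{g<c\}$, where $g$ runs over a ball of $X^*$, so that perturbations are allowed for from the start. To refine is just to shrink the ball and to lower $c$. As a result, we need neither the stability estimate \cite[Lemma 2.1]{DM}, nor the control of the radii in \cite[Lemma 2.2 and Theorem 5.2]{DM}, nor the separation argument for cones \cite[Lemma 3.1]{DM}. One slicing lemma serves at every stage, and the tactic is defined directly, without approximate or multivalued tactics.
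\end{rem}

Section 2 contains two lemmas on slices. The map $t$ is defined in Section 3, and Theorem \ref{main} is proved in Section 4. From now on, $X$ has the Radon-Nikodym property.

\section{Slices.}

We shall use the density of strongly exposing functionals, which goes back to R.~R.~Phelps \cite{Ph} and J.~Bourgain \cite{Bo}, see also \cite[Chapter 3]{RB}.

\begin{thm}\label{dense}
Let $E$ be a non empty bounded subset of $X$. The functionals $g$ such that $\diam(E\cap\{g<d\})$ tends to $0$ as $d$ decreases to $\inf_E g$ are norm dense in $X^*$.
\end{thm}

This is usually stated for closed convex sets. The form above follows by passing to the closed convex hull of $E$, on which each $g$ has the same infimum as on $E$.

\begin{defn}
A \emph{pair} is a couple $P=(U,c)$, where $U$ is a closed ball of $X^*$ of positive radius and $c\in\R$. We associate with it the set
$$
H(P)=\bigcup_{g\in U}\{g<c\}.
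$$
We write $(V,d)\prec(U,c)$ if $V\subset U$ and $d<c$.
\end{defn}

Clearly $Q\prec P$ implies $H(Q)\subset H(P)$. Moreover, by the Hahn-Banach theorem,
\begin{equation}\label{formula}
H\bigl(\overline B(g,r),c\bigr)=\{x\in X;\,g(x)-r\|x\|<c\}.
\end{equation}

The first lemma says that, by refining $P$, we can cut from any non empty subset of $H(P)$ a piece whose trace on a given ball is small.

\begin{lem}\label{cut}
Let $P$ be a pair, $A$ a non empty subset of $H(P)$ and $k\geqslant1$ an integer. There is a pair $Q\prec P$ such that
$$
A\cap H(Q)\ne\emptyset\quad\text{and}\quad\diam\bigl(A\cap H(Q)\cap kB_X\bigr)\leqslant1/k.
$$
\end{lem}

\begin{proof}
Write $P=(U,c)$, pick $a\in A$, and put $R=\max\{k,\|a\|\}$ and $E=A\cap RB_X$. The open set $\{g\in X^*;\,g(a)<c\}$ meets the ball $U$, hence it meets its interior. So we can choose $g$ in the interior of $U$, with $g(a)<c$, which has the property of Theorem \ref{dense} for $E$. Let $m=\inf_Eg$, and note that $m\leqslant g(a)<c$. For $r>0$ small enough,
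$$
Q:=\bigl(\overline B(g,r),m+r\bigr)\prec P
\quad\text{and}\quad
\diam\bigl(E\cap\{g<m+r+rR\}\bigr)\leqslant1/k.
$$
By \eqref{formula},
$$
\emptyset\ne E\cap\{g<m+r\}\subset E\cap H(Q)\subset E\cap\{g<m+r+rR\}.
$$
Since $A\cap kB_X\subset E\subset A$, the lemma follows.
\end{proof}

Repeating this operation exhausts $H(P)$.

\begin{lem}\label{slicing}
Let $P$ be a pair and $k\geqslant1$ an integer. There is a transfinite sequence $(Q_\alpha)_{\alpha<\mu}$ of pairs $Q_\alpha\prec P$ such that the sets
$$
C_\alpha=H(Q_\alpha)\setminus\bigcup_{\beta<\alpha}H(Q_\beta),\qquad\alpha<\mu,
$$
form a partition of $H(P)$ and satisfy $\diam(C_\alpha\cap kB_X)\leqslant1/k$.
\end{lem}

\begin{proof}
As long as $A_\alpha=H(P)\setminus\bigcup_{\beta<\alpha}H(Q_\beta)$ is non empty, let $Q_\alpha$ be given by Lemma \ref{cut} with $A=A_\alpha$. Then $C_\alpha=A_\alpha\cap H(Q_\alpha)$ is non empty and satisfies the required estimate. Each step removes at least one point of $H(P)$, so $A_\mu=\emptyset$ for some ordinal $\mu$.
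\end{proof}

For each $P$ and $k$, we fix once and for all such a sequence $(Q_\alpha)$, and we call it the \emph{$k$-slicing of $P$}.

\section{The tactic.}

Let $f$ and $\varepsilon$ be as in Theorem \ref{main}, and put $\delta=\varepsilon/3$. To each $x\in X$ we attach pairs $P_k(x)=(U_k(x),c_k(x))$, $k\geqslant0$, with $x\in H(P_k(x))$, as follows.
\begin{itemize}
\item[-] $U_0(x)=\overline B(f,\delta)$, and $c_0(x)$ is the least $c\in\mathbb Z$ such that $x\in H(\overline B(f,\delta),c)$. By \eqref{formula}, this is the least integer strictly greater than $f(x)-\delta\|x\|$.
\item[-] For $k\geqslant1$, $P_k(x)$ is the first term $Q_\alpha$ of the $k$-slicing of $P_{k-1}(x)$ such that $x\in H(Q_\alpha)$.
\end{itemize}
Thus $P_{k+1}(x)\prec P_k(x)$ for all $k$. The next result provides one functional which keeps the successor of $x$ in all the sets $H(P_k(x))$ simultaneously.

\begin{prop}\label{tactic}
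There is a map $t:X\to\Sx\cap B(f,\varepsilon)$ such that, for all $x,y\in X$ and all $k\geqslant0$,
$$
\langle t(x),y-x\rangle\leqslant0\quad\Longrightarrow\quad y\in H(P_k(x)).
$$
\end{prop}

\begin{proof}
Fix $x$. The sets $\{g\in U_k(x);\,g(x)\leqslant c_k(x)\}$ are weak$^*$ compact and decrease with $k$. They are non empty because $x\in H(P_k(x))$. Choose $g$ in their intersection. Since $\|g-f\|\leqslant\delta<1$, we may put $t(x)=g/\|g\|$, and
$$
\|t(x)-f\|\leqslant\bigl|1-\|g\|\bigr|+\|g-f\|\leqslant2\delta<\varepsilon.
$$
If $\langle t(x),y-x\rangle\leqslant0$, then for every $k$,
$$
g(y)\leqslant g(x)\leqslant c_{k+1}(x)<c_k(x).
$$
As $g\in U_k(x)$, this shows that $y\in H(P_k(x))$.
\end{proof}

\section{Proof of Theorem \ref{main}.}

\begin{proof}
Let $t$ be given by Proposition \ref{tactic}. Let $(x_n)$ satisfy the two assumptions of the theorem, and put $m=\inf_n\bigl(f(x_n)-\varepsilon\|x_n\|\bigr)$. By the proposition,
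\begin{equation}\label{step}
x_{n+1}\in H(P_k(x_n))\quad\text{for all }n\text{ and }k.
\end{equation}
Taking $k=0$, we get $c_0(x_{n+1})\leqslant c_0(x_n)$ by the minimality of $c_0(x_{n+1})$. Hence
$$
m+(\varepsilon-\delta)\|x_n\|\leqslant f(x_n)-\delta\|x_n\|<c_0(x_n)\leqslant c_0(x_0).
$$
So $(x_n)$ is bounded, and the non increasing sequence of integers $(c_0(x_n))$ is bounded below. In particular, $(P_0(x_n))_n$ is eventually constant.

We continue by induction on $k\geqslant1$. Assume that $P_{k-1}(x_n)=P$ for all $n\geqslant N$. Let $(Q_\alpha)$ be the $k$-slicing of $P$, and let $(C_\alpha)$ be the corresponding partition of $H(P)$. For $n\geqslant N$, let $\alpha_n$ be the least $\alpha$ such that $x_n\in H(Q_\alpha)$. Then $x_n\in C_{\alpha_n}$ and $P_k(x_n)=Q_{\alpha_n}$, so \eqref{step} gives $\alpha_{n+1}\leqslant\alpha_n$. A non increasing sequence of ordinals is eventually constant. Therefore $(P_k(x_n))_n$ is eventually constant, which carries the induction forward, and a tail of $(x_n)$ lies in a single set $C_\alpha$.

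Whenever $k\geqslant\sup_n\|x_n\|$, this tail lies in $C_\alpha\cap kB_X$, and so it has diameter at most $1/k$. Thus $(x_n)$ is a Cauchy sequence, and it converges.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bo} J.~Bourgain, \emph{On dentability and the Bishop-Phelps property}, Israel J. Math. \textbf{28} (1977), 265--271.

\bibitem{RB} R.~D.~Bourgin, \emph{Geometric aspects of convex sets with the Radon-Nikod\'ym property}, Lecture Notes in Mathematics \textbf{993}, Springer-Verlag, Berlin, 1983.

\bibitem{DM} R.~Deville and \'O.~Madiedo, \emph{A characterization of the Radon-Nikodym property}, arXiv:1303.1721 (2013).

\bibitem{DeMa} R.~Deville and \'E.~Matheron, \emph{Infinite games, Banach space geometry and the eikonal equation}, Proc. London Math. Soc. (3) \textbf{95} (2007), 49--68.

\bibitem{MZ} J.~Mal\'y and M.~Zelen\'y, \emph{A note on Buczolich's solution of the Weil gradient problem: a construction based on an infinite game}, Acta Math. Hungar. \textbf{113} (2006), 145--158.

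\bibitem{Ph} R.~R.~Phelps, \emph{Dentability and extreme points in Banach spaces}, J. Funct. Anal. \textbf{17} (1974), 78--90.

\bibitem{AP} A.~Proch\'azka, \emph{Winning tactics in a geometrical game}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1051--1061.

\end{thebibliography}

\end{document}
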